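\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{open}[theorem]{Problem}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Fm}{\mathbb{F}_{q^m}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\st}{\,:\,}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\im}{im}

\title{On maximum 2-designs, skew polynomials and MSRD codes with many blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

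\begin{document}

\begin{abstract}
Linear maximum sum-rank distance (MSRD) codes with long blocks correspond to maximum $h$-designs in $\Fm^k$, which can exist only if $h+1$ divides $mk$. So far, $h=1$ was the only fixed value of $h$ for which existence was known for all $m$. We settle the case $h=2$ apart from two dimensions: for every $q$, every $m\geq 3$ and every $k\geq 6$ with $3\mid mk$, we construct maximum $2$-designs with $q-1$ subspaces. In particular, this gives maximum $2$-scattered subspaces, and $\Fm$-linear MRD codes of minimum distance $4$ and $m-2$ of every admissible length $n\geq 2m$. For arbitrary $h$ and $k\geq 3(h+1)^4$, we show that the largest number of subspaces in a maximum $h$-design is $q^{\Theta(n)}$, where $n=mk/(h+1)$ and the implied constants depend only on $h$. Both results come from evaluating matrices of skew polynomials at an irreducible semilinear map.
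\end{abstract}

\maketitle

\section{Introduction}

Optimal linear codes can often be recognised as extremal objects in finite geometry. MDS codes are arcs, and $\Fm$-linear maximum rank distance (MRD) codes of length at least $m$ are maximum $h$-scattered subspaces. Santonastaso and Sheekey \cite{SS} extended this picture to the sum-rank metric. They proved that $\Fm$-linear MSRD codes of dimension $k$ with $t$ blocks of length $n\geq\max\{m,k\}$ correspond to \emph{maximum $h$-designs}. These are families of $t$ subspaces of $\Fm^k$, each of dimension $n=mk/(h+1)$ over $\Fq$, whose intersections with any $h$-dimensional $\Fm$-subspace have total dimension at most $h$. Their paper leaves two questions open. The first asks for which $m,k,h$ these objects exist \cite[Problem 6.11]{SS}. The second, posed there for $h=1$, asks how large $t$ can be \cite[Problem 4.17]{SS}.

When $h+1$ divides $k$, direct sums of linearized Reed--Solomon codes \cite{MP} give examples for all $t\leq q-1$; see \cite{CMPZ21,SZ}. The difficulty lies in the other dimensions. For $h=1$ and $t=1$, existence for all even $mk$ was established in the series of papers \cite{BL,BBL,BGMP,CMPZ17}, and the main construction of \cite{SS} extends this to $t\leq q-1$. Much less is known for $h=2$, even when $t=1$. After a construction in $\F_{q^6}^4$ for $q$ an odd power of two \cite{BGGM}, the case $m=6$ was recently completed in \cite{BGGMN}. For general $m$, Giannoni and Neri \cite{GN} used a random construction over an auxiliary field to obtain maximum $h$-scattered subspaces whenever
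\[
k\geq \frac{h+1}{g}\bigl(h(m-h-2)+1\bigr),\qquad g=\gcd(m,h+1).
\]
For $h=2$ and $3\mid m$ this reads $k\geq 2m-7$, so that each fixed $k$ not divisible by $3$ is reached for only finitely many such $m$. Giannoni \cite{G} extended the method to designs. For $k$ large in terms of $q,m,h$ he obtained about $q^{cn}$ subspaces, where $c$ is at most $g/(m(h+1))$ and hence tends to zero as $m$ grows.

In this paper we remove the dependence on $m$ in both questions. Our main result, Theorem \ref{th:main2}, states that maximum $2$-designs with $t\leq q-1$ subspaces exist for all $q$, all $m\geq3$ and all $k\geq 3$ with $3\mid mk$, except possibly when $k\in\{4,5\}$. Apart from these two dimensions, this is the counterpart for $h=2$ of the existence theorem \cite[Theorem 4.11]{SS}, and to our knowledge it is new already for $t=1$. The construction is algebraic. Our second result, Theorem \ref{th:many}, concerns every $h$. If $k\geq 3(h+1)^4$, then the largest number $\tau$ of subspaces in a maximum $h$-design satisfies
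\[
\frac{n}{h(h+1)}-7m\leq \log_q\tau\leq n .
\]
This determines $\log_q \tau$ up to a factor depending only on $h$. We do not decide the cases $h=2$, $k\in\{4,5\}$, and we do not determine the best constant in the exponent.

The method is to work over a skew polynomial ring and to pass to a finite module only at the last step. Linear dependence over the ring is much more restrictive than dependence over a finite field, and a degree bound ensures that independence survives the passage. The fact that a skew polynomial of small degree is invertible on a simple module of larger dimension underlies the cyclic semifields of Jha and Johnson \cite{JJ} and the semifields and MRD codes of Sheekey \cite{Sh}; we use a matrix version of it. Semilinear maps have also been used recently to construct scattered subspaces in \cite{Pent}. Our subspaces are linear over an auxiliary field, as are those of \cite{BGMP,BGGMN,GN,G}, and we separate the blocks by norms as in \cite{MP,SS}.

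\subsection{Notation}

We let $q$ be a prime power, and write $V(k,q^m)$ for a vector space of dimension $k$ over $\Fm$. The norm from $\F_{q^b}$ to $\Fq$ is $\N_{q^b/q}$. A triple $(m,k,h)$ of positive integers is \textbf{admissible} if $h<\min\{m,k\}$ and $h+1$ divides $mk$. For such a triple we always put
\[
r=h+1,\qquad n=\frac{mk}{r}.
\]

\subsection{Layout of paper}

Section 2 recalls the link between MSRD codes and designs, and reformulates the design property. Section 3 reduces the construction of designs to an independence problem for skew polynomials. This problem is solved for $h=2$ with polynomials of degree two in Section 4, and for every $h$ with random polynomials in Section 5. Section 6 collects the consequences for codes.

\section{Sum-rank metric codes and subspace designs}

\subsection{Preliminaries}

The \textbf{sum-rank weight} of $(x_1\mid\ldots\mid x_t)\in(\Fm^n)^t$ is the sum over $j$ of the dimensions of the $\Fq$-spans of the entries of $x_j$. An $[(n,\ldots,n),k,d]_{q^m/q}$ \textbf{code} is a $k$-dimensional $\Fm$-subspace of $(\Fm^n)^t$ whose least nonzero weight is $d$. For $n\geq m$ the Singleton bound is $mk\leq n(tm-d+1)$, see \cite{BGR}, and a code attaining it is an \textbf{MSRD code}, or an \textbf{MRD code} if $t=1$. Dual codes are taken with respect to the standard inner product.

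\begin{definition}[see \textnormal{\cite{SZ}}]
Let $\U_1,\ldots,\U_t$ be $\Fq$-subspaces of $V=V(k,q^m)$ which together span $V$ over $\Fm$. They form an \textbf{$h$-design} if
\[
\sum_{j=1}^t\dim_{\Fq}(\U_j\cap H)\leq h
\]
for every $h$-dimensional $\Fm$-subspace $H$ of $V$. If $(m,k,h)$ is admissible and every $\U_j$ has dimension $n$, the design is \textbf{maximum}. For $t=1$ one speaks of a (maximum) \textbf{$h$-scattered subspace}.
\end{definition}

The code associated with $(\U_1,\ldots,\U_t)$ in $\Fm^k$ is generated by $(G_1\mid\ldots\mid G_t)$, where the columns of $G_j$ are an $\Fq$-basis of $\U_j$; see \cite{NSZ}.

\begin{theorem}[see \textnormal{\cite[Theorems 2.2 and 3.16]{SS}}]\label{th:corr}
Let $(m,k,h)$ be admissible. The code $\C$ associated with a maximum $h$-design in $\Fm^k$ with $t$ subspaces is an MSRD $[(n,\ldots,n),k,tm-h]_{q^m/q}$ code. If $tm\geq h+2$, then $\C^\perp$ is an MSRD $[(n,\ldots,n),tn-k,h+2]_{q^m/q}$ code.
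\end{theorem}

\begin{theorem}[see \textnormal{\cite[Theorem 5.8]{SZ}, \cite[Theorem 6.7]{SS}}]\label{th:known}
If $m\geq h+1$, $h+1$ divides $k$ and $1\leq t\leq q-1$, then $V(k,q^m)$ contains a maximum $h$-design with $t$ subspaces.
\end{theorem}

\subsection{A criterion for maximum designs}

The following is a restatement of the condition that the dual code has minimum distance at least $h+2$; compare \cite[Theorem 3.15]{SS}. We include the short proof.

\begin{proposition}\label{prop:criterion}
Let $(m,k,h)$ be admissible, and let $\U_1,\ldots,\U_t$ be $n$-dimensional $\Fq$-subspaces of $V=V(k,q^m)$. They form a maximum $h$-design if and only if the map
\begin{equation}\label{eq:mult}
\bigoplus_{j=1}^t W_j\otimes_{\Fq}\U_j\longrightarrow V,\qquad w\otimes u\longmapsto wu,
\end{equation}
is injective for all $\Fq$-subspaces $W_1,\ldots,W_t$ of $\Fm$ with $\sum_j\dim_{\Fq}W_j\leq r$. In this case each $\U_j$ spans $V$.
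\end{proposition}

\begin{proof}
Suppose that all the maps \eqref{eq:mult} are injective. Taking one $W_j$ of dimension $r$ and using $rn=mk$, we see that $\U_j$ spans $V$. If an $h$-dimensional subspace $H$ violated the design property, we could choose $r$ vectors $u_{j,l}\in\U_j\cap H$ in total, independent over $\Fq$ for each fixed $j$. They satisfy a nontrivial relation $\sum\lambda_{j,l}u_{j,l}=0$ over $\Fm$. With $W_j=\langle\lambda_{j,l}\st l\rangle_{\Fq}$, this gives a nonzero element of the kernel of \eqref{eq:mult}, a contradiction.

Conversely, let the $\U_j$ form an $h$-design, and suppose that \eqref{eq:mult} has a nonzero element in its kernel. Write each of its components as a sum of as few pure tensors as possible. We obtain $d\leq r$ vectors $u_{j,l}\in\U_j$, independent over $\Fq$ for each fixed $j$, whose $\Fm$-span $H$ has dimension at most $d-1$. Enlarge $H$ to dimension $h$ by adjoining vectors of the $\U_j$ one at a time. Each step increases $\sum_j\dim_{\Fq}(\U_j\cap H)$, so this sum ends up being at least $h+1$, a contradiction.
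\end{proof}

In particular, every nonempty subfamily of a maximum $h$-design is again one. We denote by $\tau_q(m,k,h)$ the largest number of subspaces in a maximum $h$-design in $V(k,q^m)$, with value $0$ if there is none. The usual shortening and packing argument, as in \cite{BGR}, bounds it from above.

\begin{proposition}\label{prop:upper}
For every admissible triple,
\[
\tau_q(m,k,h)\leq 1+(q-1)\frac{q^n+1}{q^m-1}\leq q^n .
\]
\end{proposition}

\begin{proof}
Let $(\U_1,\ldots,\U_t)$ be a maximum $h$-design, and fix an $\Fq$-subspace $W$ of $\Fm$ of dimension $h-1$. By Proposition \ref{prop:criterion}, the quotient of $V$ by the image of $W\otimes\U_1$ has dimension $2n$ over $\Fq$. Moreover, the images in this quotient of the subspaces $w\U_j$, for $j\geq2$ and $w\in\Fm^*/\Fq^*$, have dimension $n$ and pairwise meet trivially. Hence $(t-1)(q^m-1)/(q-1)\leq q^n+1$. The second inequality follows from $n\geq m\geq 2$.
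\end{proof}

\section{Subspace designs from skew polynomials}

In this section $m\geq r\geq2$, and we write
\[
g=\gcd(m,r),\qquad m=bg,\qquad r=ag .
\]
The condition $r\mid mk$ is equivalent to $k=a\ell$ for an integer $\ell$, and then $n=b\ell$. Let $B=\F_{q^b}\subseteq\Fm$, and let $\sigma$ be the automorphism $c\mapsto c^q$ of $B$.

\subsection{Skew polynomials and simple modules}

Let $R=B[X;\sigma]$ be the skew polynomial ring in which $Xc=\sigma(c)X$ for $c\in B$. It is a domain with Euclidean division on both sides, so it has a skew field of fractions \cite{Ore}. Consequently, a square matrix over $R$ has right linearly independent columns if and only if it has left linearly independent rows. The next lemma is well known.

\begin{lemma}\label{lem:simple}
For every $\ell\geq1$ there is a simple left $R$-module $S$ with $\dim_BS=\ell$.
\end{lemma}

\begin{proof}
Let $S=B\otimes_{\Fq}\F_{q^\ell}$ and $\sigma'=\sigma\otimes1$. The ring $S$ is a product of finite fields, permuted transitively by $\sigma'$, so its norm map to $\F_{q^\ell}$ is surjective. Choose a unit $\gamma\in S$ whose norm $z=\gamma\,\sigma'(\gamma)\cdots\sigma'^{\,b-1}(\gamma)$ satisfies $\Fq(z)=\F_{q^\ell}$, and let $X$ act by $s\mapsto\gamma\,\sigma'(s)$. Then $X^b$ acts as multiplication by $z$. A submodule is stable under $B$ and $z$, so it is an ideal of $S$. It is also stable under $\sigma'$, and hence it is $0$ or $S$.
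\end{proof}

\begin{lemma}\label{lem:matrix}
Let $S$ be as in Lemma \ref{lem:simple}. Let $M\in R^{r\times r}$ have right linearly independent columns and entries of degree at most $e$. If $re<\ell$, then the map $S^r\to S^r$, $s\mapsto Ms$, is injective.
\end{lemma}

\begin{proof}
Consider the left module $P=R^{1\times r}/R^{1\times r}M$. For $D\geq e$, the row vectors of degree at most $D$ form a $B$-space of dimension $r(D+1)$. This space contains the vectors $vM$ with $\deg v\leq D-e$, which form a space of dimension $r(D-e+1)$ because the rows of $M$ are left independent. Its image in $P$ therefore has dimension at most $re$. As $D$ is arbitrary, $\dim_BP\leq re$.

If $Ms=0$ with $s\neq0$, then $v\mapsto vs$ induces a nonzero homomorphism $P\to S$. It is surjective since $S$ is simple, and so $\ell\leq re$, a contradiction.
\end{proof}

\subsection{The construction}

Let $\M=\Fm^a\otimes_BR$. Its elements are the polynomials $f=\sum_iv_iX^i$ with $v_i\in\Fm^a$, and it is a right $R$-module with $(vX^i)c=\sigma^i(c)vX^i$ for $c\in B$. Since $\dim_B\Fm^a=r$, it is free of rank $r$. The field $\Fm$ acts on $\M$ by multiplying the coefficients, and this action commutes with that of $R$.

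\begin{definition}
A family $f_1,\ldots,f_t\in\M$ is \textbf{$r$-free} if the following holds. Whenever $W_1,\ldots,W_t$ are $\Fq$-subspaces of $\Fm$ with $\sum_j\dim_{\Fq}W_j\leq r$, and $(w_{j,l})_l$ is a basis of $W_j$, the elements $w_{j,l}f_j$ are right linearly independent over $R$.
\end{definition}

Since $m\geq r$, it is enough to check this when the dimensions add up to exactly $r$. For $S$ as in Lemma \ref{lem:simple} and $f=\sum_iv_iX^i\in\M$, define
\[
V=\Fm^a\otimes_BS=V(a\ell,q^m),\qquad f\cdot s=\sum_iv_i\otimes X^is,\qquad \U_f=\{f\cdot s\st s\in S\}.
\]

\begin{theorem}\label{th:reduction}
Let $e\geq 1$, and let $f_1,\ldots,f_t\in\M$ be an $r$-free family of polynomials of degree at most $e$. For every $\ell>re$, the subspaces $\U_{f_1},\ldots,\U_{f_t}$ form a maximum $h$-design in $V(a\ell,q^m)$.
\end{theorem}

\begin{proof}
A $B$-basis of $\Fm^a$ identifies $\M$ with $R^r$ and $V$ with $S^r$. Let $W_1,\ldots,W_t$ have total dimension $r$ and bases $(w_{j,l})_l$. The elements $w_{j,l}f_j$ are the columns of a matrix $M$ as in Lemma \ref{lem:matrix}. Hence the map
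\[
S^r\longrightarrow V,\qquad (s_{j,l})\longmapsto\sum_{j,l}w_{j,l}(f_j\cdot s_{j,l}),
\]
is injective. In particular each map $s\mapsto f_j\cdot s$ is injective, so that $\dim_{\Fq}\U_{f_j}=b\ell=n$. The displayed map is then the map \eqref{eq:mult}, and Proposition \ref{prop:criterion} applies.
\end{proof}

Thus a single $r$-free family gives designs in all admissible dimensions beyond a bound determined by its degree. To find such families we use the following form of the nonsingularity of the matrices behind linearized Reed--Solomon codes \cite{MP}.

\begin{lemma}\label{lem:moore}
Let $w_1,\ldots,w_d\in\Fm$ and $\mu_1,\ldots,\mu_d\in B^*$. Assume that distinct values of $\mu_l$ have distinct norms over $\Fq$, and that the elements $w_l$ sharing the same value of $\mu_l$ are independent over $\Fq$. For $c\in B^d$ put
\[
E(c)=\sum_{l=1}^dw_lc_l,\qquad \Theta(c)=(\mu_1\sigma(c_1),\ldots,\mu_d\sigma(c_d)).
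\]
Then:
\begin{enumerate}[(i)]
\item $\ker E$ contains no nonzero $\Theta$-stable $B$-subspace;
\item if $E(\Theta^ic)=0$ for $i=0,\ldots,d-1$, then $c=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $\Theta^b$ is $B$-linear and diagonal, with entries $\N_{q^b/q}(\mu_l)$. A nonzero $\Theta$-stable subspace of $\ker E$ therefore contains a nonzero $\Theta$-stable subspace supported on coordinates with the same value of $\mu_l$. The latter is $\sigma$-stable, so it contains a nonzero vector of $\Fq^d$. This contradicts the independence of the corresponding $w_l$, and proves (i).

For (ii), let $C_j=\bigcap_{i<j}\Theta^{-i}(\ker E)$, so that $\dim_BC_1\leq d-1$. If $C_{j+1}=C_j$, then $C_j$ is $\Theta$-stable and hence zero. The chain therefore decreases strictly until it reaches zero, and $C_d=0$.
\end{proof}

\section{Maximum 2-designs}

We now take $h=2$ and $m=3b$, so that $r=g=3$, $a=1$ and $\ell=k$. We will show that, for a suitable generator $\omega$ of $\Fm$ over $B$, the polynomials
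\begin{equation}\label{eq:fmu}
f_\mu=1+\omega\mu X+\omega^2\mu\,\sigma(\mu)X^2,\qquad \mu\in B^*,
\end{equation}
give a $3$-free family.

\subsection{The choice of the generator}

Let $\Fm=B(\omega)$, and write
\[
\omega^3=p_0+p_1\omega+p_2\omega^2,\qquad p_0\in B^*,\quad p_1,p_2\in B .
\]
We attach to $\omega$ the skew polynomial
\[
G_\omega=1-p_2X-\sigma(p_0)\,\sigma^2(p_1/p_0)\,X^2-\sigma(p_0)X^3\in R .
\]

\begin{definition}
A polynomial $G\in R$ of degree three is \textbf{split} if there are distinct $z_1,z_2,z_3\in B^*$ such that
\[
RG=R(X-z_1)\cap R(X-z_2)\cap R(X-z_3).
\]
\end{definition}

\begin{lemma}\label{lem:omega}
For every $q$ and $b$ there is $\omega$ with $\Fm=B(\omega)$ such that $G_\omega$ is not split. In fact more than half of the generators have this property.
\end{lemma}

\begin{proof}
Let $Q=q^b$. The polynomial $G_\omega$ determines $p_2$, $p_0$ and then $p_1$. So the $(Q^3-Q)/3$ monic irreducible cubics over $B$ give pairwise distinct polynomials $G_\omega$, each arising from three generators. A split polynomial with constant term $1$ is determined by the set $\{z_1,z_2,z_3\}$. Hence there are at most $\binom{Q-1}{3}<(Q^3-Q)/6$ of them.
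\end{proof}

\subsection{A 3-free family of degree two}

\begin{theorem}\label{th:free2}
Let $\Fm=B(\omega)$, where $G_\omega$ is not split. Then the polynomials $f_\mu$, with $\mu$ ranging over a subset of $B^*$ whose elements have pairwise distinct norms over $\Fq$, form a $3$-free family.
\end{theorem}

\begin{proof}
Suppose not. Then there are $w_1,w_2,w_3$ and $\mu_1,\mu_2,\mu_3$ as in Lemma \ref{lem:moore}, and a nonzero $u=(u_1,u_2,u_3)\in R^3$, with $\sum_lw_lf_{\mu_l}u_l=0$. Let $E$ and $\Theta$ be as in that lemma. After cancelling a power of $X$ on the right, we have
\[
u=\sum_{s=0}^{\delta}c_sX^s,\qquad c_s\in B^3,\quad c_0\neq0,\quad c_\delta\neq0 .
\]
Put $c_s=0$ for all other $s$. Comparing coefficients of $X^N$ gives
\begin{equation}\label{eq:coeff}
E(c_N)+\omega E(\Theta c_{N-1})+\omega^2E(\Theta^2c_{N-2})=0\qquad\text{for all }N.
\end{equation}
We are free to multiply all the $w_l$ by the same element of $\Fm^*$.

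\smallskip
\noindent\emph{Step 1: the image of $E$ has dimension two.}
By \eqref{eq:coeff} with $N=0$ we have $E(c_0)=0$, so $H=E(B^3)$ has dimension $1$ or $2$ over $B$. In the first case we may assume that $H=B$. As $1,\omega,\omega^2$ are independent over $B$, equation \eqref{eq:coeff} then gives $E(c_0)=E(\Theta c_0)=E(\Theta^2c_0)=0$, against Lemma \ref{lem:moore}(ii).

So $\dim_BH=2$. There is a nonzero $x\in H\cap\omega^{-1}H$, and then $H=x\langle1,\omega\rangle_B$. Dividing the $w_l$ by $x$, we may write
\[
E=\alpha+\beta\omega ,
\]
where $\alpha,\beta$ are independent $B$-linear forms on $B^3$, and $\ker E=\langle c_0\rangle_B$. The components of \eqref{eq:coeff} along $1,\omega,\omega^2$ are
\begin{align}
\alpha(c_N)+p_0\beta(\Theta^2c_{N-2})&=0,\label{eq:E1}\\
\beta(c_N)+\alpha(\Theta c_{N-1})+p_1\beta(\Theta^2c_{N-2})&=0,\label{eq:E2}\\
\beta(\Theta c_{N-1})+\alpha(\Theta^2c_{N-2})+p_2\beta(\Theta^2c_{N-2})&=0.\label{eq:E3}
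\end{align}

\smallskip
\noindent\emph{Step 2: the two ends of $u$ determine $\beta$ in terms of $\alpha$.}
Equation \eqref{eq:E3} with $N=1$ gives $\beta(\Theta c_0)=0$. At the other end, \eqref{eq:coeff} with $N=\delta+2$ shows that $\Theta^2c_\delta\in\ker E$, so that $\Theta^2c_\delta$ is a nonzero multiple of $c_0$. For $N=\delta+1$, equation \eqref{eq:E1} gives $\beta(\Theta^2c_{\delta-1})=0$, and then \eqref{eq:E2} gives $\alpha(\Theta c_\delta)=0$. Hence $\alpha(\Theta^{-1}c_0)=0$.

By Lemma \ref{lem:moore}(i), the vectors $c_0$ and $\Theta c_0$ are independent. Therefore
\[
\ker\alpha=\langle\Theta^{-1}c_0,c_0\rangle_B,\qquad \ker\beta=\langle c_0,\Theta c_0\rangle_B=\Theta(\ker\alpha).
\]
For $j\in\mathbb{Z}$, consider the $B$-linear form $A_j=\sigma^{-j}\circ\alpha\circ\Theta^j$. The forms $\beta$ and $A_{-1}$ have the same kernel, so
\[
\beta=\eta A_{-1}\qquad\text{for some }\eta\in B^* .
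\]
The common kernel of $A_{-1}$ and $A_0=\alpha$ is $\langle c_0\rangle_B$. Also $A_1(c_0)\neq0$, because $\beta(\Theta c_0)=0$ and $\Theta c_0\notin\ker E$. Thus $A_{-1},A_0,A_1$ is a basis of the dual space $(B^3)^*$, and we can write
\begin{equation}\label{eq:rec}
A_2=\nu_1A_1+\nu_0A_0+\nu_{-1}A_{-1},\qquad \nu_j\in B .
\end{equation}

\smallskip
\noindent\emph{Step 3: the coefficients $\nu_j$.}
Put $\xi_j=\sum_sA_j(c_s)X^s\in R$. For $i\geq0$ we have
\[
\sum_s\alpha(\Theta^ic_s)X^{s+i}=X^i\xi_i,\qquad \sum_s\beta(\Theta^ic_s)X^{s+i}=\eta X^i\xi_{i-1}.
\]
Multiplying \eqref{eq:E1}--\eqref{eq:E3} on the right by $X^N$ and summing over $N$, we get
\begin{gather}
\xi_0=-p_0\eta X^2\xi_1,\qquad \xi_{-1}=-(\eta^{-1}X+p_1X^2)\xi_1,\label{eq:xi}\\
\eta X\xi_0+X^2\xi_2+p_2\eta X^2\xi_1=0 .\label{eq:xi3}
\end{gather}
If $\xi_1=0$, then $\xi_0=\xi_{-1}=0$ and so $u=0$. Hence $\xi_1\neq0$. By \eqref{eq:rec}, $\xi_2=\nu_1\xi_1+\nu_0\xi_0+\nu_{-1}\xi_{-1}$. Substitute this and \eqref{eq:xi} into \eqref{eq:xi3}, and cancel $\xi_1$ on the right. The result is
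\[
\bigl(\sigma^2(\nu_1)+p_2\eta\bigr)X^2-\bigl(\eta\,\sigma(p_0\eta)+\sigma^2(\nu_{-1}/\eta)\bigr)X^3-\sigma^2(\nu_{-1}p_1+\nu_0p_0\eta)X^4=0 .
\]
All three coefficients vanish, and therefore
\begin{equation}\label{eq:nu}
\begin{aligned}
\sigma^2(\nu_1)&=-\eta\,p_2,\\
\sigma^2(\nu_0)&=\eta\,\sigma(\eta)\,\sigma(p_0)\,\sigma^2(p_1/p_0),\\
\sigma^2(\nu_{-1})&=-\eta\,\sigma(\eta)\,\sigma^2(\eta)\,\sigma(p_0).
\end{aligned}
\end{equation}

\smallskip
\noindent\emph{Step 4: $G_\omega$ is split.}
The map $\psi(\lambda)=\sigma\circ\lambda\circ\Theta^{-1}$ is a $\sigma$-semilinear bijection of $(B^3)^*$ with $\psi(A_j)=A_{j-1}$. Make $(B^3)^*$ into a left $R$-module by letting $X$ act as $-\eta\psi$. Then
\[
X\alpha=-\eta A_{-1},\qquad X^2\alpha=\eta\,\sigma(\eta)A_{-2},\qquad X^3\alpha=-\eta\,\sigma(\eta)\,\sigma^2(\eta)A_{-3}.
\]
Applying $\psi^2$ to \eqref{eq:rec} gives
\[
\alpha=\sigma^2(\nu_1)A_{-1}+\sigma^2(\nu_0)A_{-2}+\sigma^2(\nu_{-1})A_{-3},
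\]
which by \eqref{eq:nu} says exactly that $G_\omega\alpha=0$. The forms $\alpha,X\alpha,X^2\alpha$ are independent, being nonzero multiples of the images of $A_1,A_0,A_{-1}$ under $\psi$. So $\alpha$ generates $(B^3)^*$, and its annihilator is $RG_\omega$.

On the other hand, the coordinate forms $\varepsilon_l(c)=c_l$ satisfy $\psi(\varepsilon_l)=\mu_l^{-1}\varepsilon_l$. Hence $(B^3)^*$ is the direct sum of the three submodules $B\varepsilon_l$. The components $\alpha_l\in B\varepsilon_l$ of the generator $\alpha$ are nonzero, so $X\alpha_l=z_l\alpha_l$ for some $z_l\in B^*$, and the annihilator of $\alpha_l$ is $R(X-z_l)$. It follows that
\[
RG_\omega=R(X-z_1)\cap R(X-z_2)\cap R(X-z_3).
\]
The $z_l$ are distinct because $R/RG_\omega$ has dimension three over $B$. Thus $G_\omega$ is split, contrary to the hypothesis.
\end{proof}

We can now state the existence theorem for maximum $2$-designs.

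\begin{theorem}\label{th:main2}
Let $q$ be any prime power, and let $m,k\geq3$ be such that $3$ divides $mk$ and $k\notin\{4,5\}$. For every $1\leq t\leq q-1$ there exists a maximum $2$-design in $V(k,q^m)$ with $t$ subspaces. In particular, $V(k,q^m)$ contains a $2$-scattered subspace of dimension $mk/3$.
\end{theorem}

\begin{proof}
If $3$ divides $k$, use Theorem \ref{th:known}. Otherwise $m=3b$ and $k\geq7$. Choose $\omega$ by Lemma \ref{lem:omega}, and choose $t$ elements $\mu\in B^*$ with pairwise distinct norms. The corresponding polynomials $f_\mu$ have degree two and are $3$-free by Theorem \ref{th:free2}. Since $k>3\cdot2$, Theorem \ref{th:reduction} applies.
\end{proof}

\begin{remark}
When $\gcd(k,m)=1$ the design has a familiar form. We have $S=\F_{q^{bk}}$ and $V=\F_{q^{mk}}$. Take $s\geq 1$ with $s\equiv1\pmod b$ and $s\equiv0\pmod k$, and take $\gamma\in\F_{q^{bk}}^*$ whose norm over $\F_{q^k}$ lies in no proper subfield of $\F_{q^k}$ containing $\Fq$. The subspaces are then
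\[
\U_{f_\mu}=\left\{x+\omega\,\mu\gamma\,x^{q^s}+\omega^2(\mu\gamma)^{1+q^s}x^{q^{2s}}\st x\in\F_{q^{bk}}\right\}.
\]
They are three-term analogues of the binomial subspaces used for $h=1$ in \cite[Theorem 2.2]{BGMP} and \cite[Theorem 4.8]{SS}.
\end{remark}

\begin{remark}
If $G_\omega$ is split, then $X^b$ acts on $R/RG_\omega$ as a $B$-linear map with eigenvalues $\N_{q^b/q}(z_l)\in\Fq$. So one can certify a choice of $\omega$ by finding an eigenvalue outside $\Fq$. For example, suppose that $3\nmid b$ and that $\omega\in\F_{q^3}$ satisfies $\omega^b\notin\Fq$. Then $G_\omega$ is the reciprocal of the minimal polynomial of $\omega$, and $\omega^{-b}$ is such an eigenvalue.
\end{remark}

\begin{remark}
For $b\geq3$, no polynomial $f=v_0+v_1X$ is $3$-free. Indeed, if $w_1,w_2,w_3\in B$, then the elements $w_lf$ lie in $v_0R+v_1R$, which has rank at most two. So Theorem \ref{th:reduction} cannot give the dimensions $k=4,5$.
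\end{remark}

\section{Maximum \texorpdfstring{$h$}{h}-designs with many subspaces}

We return to arbitrary $h$ and to the notation of Section 3, and we choose the polynomials at random. As in \cite{GN,G}, the argument is a first moment estimate. The gain comes from working over $R$: each coefficient of a polynomial can impose a condition over $B$, rather than over $\Fq$.

\subsection{Independence of a random polynomial}

\begin{lemma}\label{lem:random}
Let $1\leq d\leq r$, let $w_1,\ldots,w_d\in\Fm$ be independent over $\Fq$, and let $\Lambda$ be a submodule of $\M$ generated by at most $r-d$ elements. Let $f=\sum_{i=0}^ev_iX^i$, where $v_0,\ldots,v_e$ are independent and uniformly distributed in $\Fm^a$. The probability that $\sum_lw_lfu_l\in\Lambda$ for some nonzero $u\in R^d$ is at most
\[
4\,q^{\,bd-b(e+1)/d}.
\]
\end{lemma}

\begin{proof}
Identify $\M$ with $R^r$. By Euclidean row reduction, some matrix in $\GL(r,R)$ takes the generators of $\Lambda$ to vectors whose last $d$ entries are zero. This gives a surjective homomorphism of right modules $\pi\colon\M\to R^d$ vanishing on $\Lambda$. Its reduction modulo $X$ is a surjective $B$-linear map $\pi_0\colon\Fm^a\to B^d$. Define
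\[
F\colon R^d\longrightarrow R^d,\qquad F(u)=\pi\Bigl(\sum_lw_lfu_l\Bigr),
\]
which is right $R$-linear. For $N\geq0$ put
\begin{align*}
K_N&=\{\text{constant term of }u\st u\in R^d,\ F(u)\in R^dX^N\},\\
Y_N&=\{\text{coefficient of }X^N\text{ in }F(u)\st u\in R^dX,\ F(u)\in R^dX^N\}.
\end{align*}
These are $B$-subspaces of $B^d$ that depend only on $v_0,\ldots,v_{N-1}$, and $B^d=K_0\supseteq K_1\supseteq\cdots$. If the event in the statement occurs, then $F$ has a nonzero kernel. Cancelling a power of $X$, we find a kernel element with nonzero constant term, so $K_N\neq0$ for all $N$.

We first observe that
\begin{equation}\label{eq:KY}
|K_N|\,|Y_N|=q^{bd}.
\end{equation}
This is clear for $N=0$. For $N\geq1$, let $F_N$ be the map induced by $F$ on the finite group $R^d/R^dX^N$. Using $F(uX)=F(u)X$, we have $|\ker F_N|=|K_N|\,|\ker F_{N-1}|$ and $|\im F_N|=|Y_N|\,|\im F_{N-1}|$. Multiplying these equalities gives \eqref{eq:KY}.

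Now let $N\leq e$, and condition on $v_0,\ldots,v_{N-1}$. Suppose that $c\in K_N$ satisfies
\[
E_N(c):=\sum_lw_l\,\sigma^N(c_l)\neq0 .
\]
Fix $u$ with constant term $c$ and $F(u)\in R^dX^N$. Then $c\in K_{N+1}$ if and only if the coefficient of $X^N$ in $F(u)$ lies in $Y_N$. This coefficient is $\pi_0(E_N(c)v_N)$ plus a term that depends only on $v_0,\ldots,v_{N-1}$, so it is uniformly distributed in $B^d$. By \eqref{eq:KY}, the conditional probability that $c\in K_{N+1}$ is $1/|K_N|$.

Put $J=\lfloor(e+1)/d\rfloor$, $x=q^{-b}$ and $\kappa_i=\dim_BK_{id}$. Let $i<J$, condition on $v_0,\ldots,v_{id-1}$, and suppose that $\kappa_i\geq1$. Choose a nonzero $c\in K_{id}$. By Lemma \ref{lem:moore}(ii), with all $\mu_l=1$, there is $N$ with $id\leq N<(i+1)d$ and $E_N(c)\neq0$. If $\kappa_{i+1}=\kappa_i$, then $K_N=K_{id}$ and $c\in K_{N+1}$. Hence $\kappa_{i+1}=\kappa_i$ has conditional probability at most $x^{\kappa_i}$.

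Define an increasing function $\varphi$ by
\[
\varphi(0)=0,\qquad\varphi(1)=1,\qquad \varphi(\kappa)=\frac{\varphi(\kappa-1)}{x-x^\kappa}\quad(\kappa\geq2).
\]
For $\kappa_i\geq1$, the conditional expectation of $\varphi(\kappa_{i+1})$ is at most
$x^{\kappa_i}\varphi(\kappa_i)+\varphi(\kappa_i-1)=x\,\varphi(\kappa_i)$, and for $\kappa_i=0$ it is zero. Since $\kappa_0=d$ and $x\leq1/2$, the probability that $\kappa_J\geq1$ is at most
\[
x^J\varphi(d)=x^{J-d+1}\prod_{j=1}^{d-1}(1-x^j)^{-1}\leq4x^{J-d+1}.
\]
The assertion follows from $J+1>(e+1)/d$.
\end{proof}

\subsection{The number of subspaces}

\begin{theorem}\label{th:many}
Let $q$ be any prime power, and let $(m,k,h)$ be admissible with $k\geq3(h+1)^4$. Then
\[
\frac{n}{3h(h+1)}\leq\frac{n}{h(h+1)}-7m\leq\log_q\tau_q(m,k,h)\leq n .
\]
\end{theorem}

\begin{proof}
The last inequality is Proposition \ref{prop:upper}. The hypothesis on $k$ says that $n\geq3mr^3$. Hence $n/(hr)\geq12m$, which gives the first inequality. For the middle one, write $k=a\ell$ and put $e=\lfloor(\ell-1)/r\rfloor$. Then $e\geq1$, $re<\ell$ and $b(e+1)\geq n/r$. Set
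\[
y=q^{n/r^2},\qquad A=4q^{2mr},\qquad z=\Bigl(\frac{y}{2A}\Bigr)^{1/h},\qquad t_0=\Bigl\lfloor\frac{yz}{2}\Bigr\rfloor .
\]
Since $n/r^2\geq3mr\geq2mr+r+2$, we have $y\geq2^rA$, that is, $z\geq2$.

Choose $f_1,\ldots,f_{t_0}\in\M$ of degree at most $e$ independently and uniformly. Call a nonempty set $I$ of indices \emph{bad} if there are nonzero $\Fq$-subspaces $W_j$ of $\Fm$, for $j\in I$, of total dimension at most $r$ and with bases $(w_{j,l})_l$, and a relation
\[
\sum_{j\in I}\sum_lw_{j,l}f_ju_{j,l}=0,\qquad u_{j,l}\in R,
\]
in which $(u_{j,l})_l\neq0$ for every $j\in I$. A subfamily containing no bad set is $r$-free.

Fix $I$ of size $s\leq r$, and fix the subspaces $W_j$. One of them, say $W_i$, has dimension $d\leq r/s$. Condition on the $f_j$ with $j\neq i$, and apply Lemma \ref{lem:random} to $f_i$ and the submodule generated by the $w_{j,l}f_j$ with $j\in I\setminus\{i\}$. The probability of a relation as above is at most
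\[
4q^{\,bd-b(e+1)/d}\leq4q^{mr}y^{-s}.
\]
The tuple $(W_j)_{j\in I}$ can be specified by writing $r$ as an ordered sum of $s$ positive integers and listing that many generators for each subspace. So there are at most $\binom{r-1}{s-1}q^{mr}$ tuples. As $1+t_0/y\leq1+z/2\leq z$, the expected number of bad sets is at most
\[
\sum_{s=1}^rt_0^s\binom{r-1}{s-1}Ay^{-s}=\frac{At_0}{y}\Bigl(1+\frac{t_0}{y}\Bigr)^h\leq\frac{At_0}{y}\,z^h=\frac{t_0}{2}.
\]

Take a choice with at most $t_0/2$ bad sets, and delete one index from each of them. What remains is an $r$-free family of size
\[
t\geq\frac{t_0}{2}\geq\frac{yz}{8}=\frac{q^{n/(hr)}}{8\,(8q^{2mr})^{1/h}}\geq\frac{q^{n/(hr)-4m}}{64}\geq q^{n/(hr)-7m},
\]
where we used $r\leq2h$ and $m\geq2$. Theorem \ref{th:reduction} turns this family into a maximum $h$-design.
\end{proof}

\begin{remark}
The coefficient of $n$ in this lower bound is $1/(h(h+1))$ for every $m$. In \cite{G} it is at most $g/(m(h+1))$, so Theorem \ref{th:many} improves the exponent whenever $m>gh$, by a factor that grows linearly in $m$. For $m<gh$ the exponent of \cite{G} can be the better one.
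\end{remark}

\section{Existence of MSRD and MRD codes}

We finish by translating the above results through Theorem \ref{th:corr}. The first consequence answers \cite[Problem 6.11]{SS} for $h=2$, in all dimensions but two.

\begin{theorem}
Let $q$ be any prime power, let $m,k\geq3$ with $3\mid mk$ and $k\notin\{4,5\}$, and put $n=mk/3$. For every $1\leq t\leq q-1$ there exists an MSRD $[(n,\ldots,n),k,tm-2]_{q^m/q}$ code with $t$ blocks. If $tm\geq4$, there also exists an MSRD $[(n,\ldots,n),tn-k,4]_{q^m/q}$ code with $t$ blocks.
\end{theorem}

\begin{proof}
Combine Theorems \ref{th:main2} and \ref{th:corr}.
\end{proof}

An $\Fm$-linear MRD code of length $n\geq m$ and minimum distance $d$ has dimension $n(m-d+1)/m$. For $d\in\{4,m-2\}$ this forces $m$ to divide $3n$. Taking $t=1$ and $k=3n/m$ above shows that this condition is sufficient, with at most two exceptions for each $m$.

\begin{corollary}
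Let $q$ be any prime power, let $n\geq m\geq4$ with $m\mid3n$, and let $d\in\{4,m-2\}$. If $n\notin\{4m/3,\,5m/3\}$, then there exists an $\Fm$-linear MRD code of length $n$ and minimum distance $d$.
\end{corollary}

For general $h$, Theorems \ref{th:many} and \ref{th:corr} give codes whose number of blocks is a power of $q^n$ with an exponent depending only on $h$.

\begin{theorem}
Let $q$ be any prime power, and let $(m,k,h)$ be admissible with $k\geq3(h+1)^4$. For every positive integer $t\leq q^{n/(h(h+1))-7m}$ there exists an MSRD $[(n,\ldots,n),k,tm-h]_{q^m/q}$ code with $t$ blocks. If $tm\geq h+2$, its dual is an MSRD code of minimum distance $h+2$.
\end{theorem}

Maximum $2$-scattered subspaces in dimensions $4$ and $5$ exist trivially for $m=3$, and for $m=6$ by \cite{BGGMN}. The following is thus all that is left of the existence problem for $2$-scattered subspaces of dimension $mk/3$.

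\begin{open}
For which multiples $m\geq9$ of $3$ do $V(4,q^m)$ and $V(5,q^m)$ contain maximum $2$-scattered subspaces?
\end{open}

The bound $k\geq 7$ in Section 4 is the case $h=2$ of the bound $k>h(h+1)$, which Theorem \ref{th:reduction} would give from a polynomial of degree $h$.

\begin{open}
Let $h\geq3$, and let $h+1$ divide $m$. Is there an $(h+1)$-free polynomial of degree $h$, or of degree $O(h)$? What is the true growth rate of $\log_q\tau_q(m,k,h)$ as $k$ tends to infinity?
\end{open}

\end{document}
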